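\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\hole}{\operatorname{hole}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Larger holes in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, as $\lambda/d\to0$, every $(n,d,\lambda)$-graph with $d\le n/\log^8(d/\lambda)$ has an induced cycle of length at least $(2-o(1))\frac nd\log\frac d\lambda$. The constant $2$ cannot be replaced by anything larger than $4$. We deduce this from a theorem on locally sparse expanders, which also shows that a $d$-regular graph with any fixed relative spectral gap and codegrees at most $d/\log^7d$ has an induced cycle of length at least $(1-o(1))\frac nd\log d$. Finally, we show that $\frac nd\log\frac d\lambda$ is the correct order of magnitude in the whole range $\lambda<d$, provided that $d/n$ is bounded away from one.
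\end{abstract}

\section{Introduction and main results}

An induced cycle in a graph $G$ is called a \emph{hole}, and we write $\hole(G)$ for the length of a longest one (triangles are allowed). For sparse random graphs this parameter is well understood. Frieze and Jackson~\cite{FJ87} found holes of linear length in $G(n,d/n)$ for large constant $d$. \L uczak~\cite{L93} and Suen~\cite{S92} raised the lower bound to $(1-o_d(1))\frac nd\log d$. Dragani\'c, Glock and Krivelevich~\cite{DGK22} showed that the typical value is $(2+o_d(1))\frac nd\log d$. All logarithms in this paper are natural.

We are interested in how much of this survives in pseudo-random graphs. Let $G$ be a $d$-regular graph on $n$ vertices with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$. It is an \emph{$(n,d,\lambda)$-graph} for $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$; see~\cite{KS06} for background. Dragani\'c and Keevash~\cite{DK25} found induced paths of length $\frac n{64d}$ when $\lambda<d^{3/4}/100$ and $d<n/10$. Diskin, Krivelevich, Markbreit and Zhukovskii~\cite{DKMZ25} proved that $\hole(G)=\Omega(n/d)$ as soon as $\lambda/d$ and $d/n$ are below suitable constants, and asked whether a factor of $\log(d/\lambda)$ can be gained. Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM26} recently answered this question. They showed that if $d$ is large, $d/n$ is bounded away from one and $\lambda\le c_1d$, then $\hole(G)\ge c_2\frac nd\log\frac d\lambda$, where $c_1,c_2>0$ are small unspecified constants. Their theorem also covers nearly regular graphs, which we do not consider.

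We improve on both constants. Our first result concerns $c_2$.

\begin{theorem}\label{th:main}
For every $\delta\in(0,1)$ there is $\epsilon_0>0$ such that the following holds for every $(n,d,\lambda)$-graph $G$ with $\lambda/d\le\epsilon_0$.
\begin{enumerate}[(a)]
\item If $d\le n/\log^8(d/\lambda)$, then $\displaystyle\hole(G)\ge(2-\delta)\,\frac nd\log\frac d\lambda$.
\item If $d\le(1-\delta)n$, then $\displaystyle\hole(G)\ge(1-\delta)\,\frac{\log(d/\lambda)}{\log(n/(n-d))}$.
\end{enumerate}
\end{theorem}

The main point is part (a), and we make three comments on it. First, its density assumption holds whenever $d\le n/\log^8n$, and it cannot be dropped altogether (Remark~\ref{rem:symp}). Second, for $\lambda=d^{1/2+o(1)}$, and in particular for sparse non-bipartite Ramanujan graphs, it gives $(1-o(1))\frac nd\log d$. This is the bound that \L uczak and Suen obtained for random graphs. Third, the expander mixing lemma gives no lower bound on the number of edges inside a set of density below $\lambda/d$. A greedy argument based on that lemma has to stop when the undominated vertices reach this density, which corresponds to the constant $1$. To obtain the constant $2$ we continue down to density $(\lambda/d)^{2-o(1)}$.

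This is possible because the logarithmic factor is really a consequence of small codegrees. Globally, any fixed spectral gap is enough. We will deduce Theorem~\ref{th:main}(a) from the following statement.

\begin{theorem}\label{th:local}
For all $\delta,\gamma\in(0,1)$ there is $K_0$ such that the following holds for every $K\ge K_0$. Let $G$ be a $d$-regular graph on $n$ vertices with $\lambda_2\le(1-\gamma)d$. Suppose that for every vertex $x$, at most $d/K$ vertices $y$ (including $y=x$) satisfy $|N(x)\cap N(y)|>d/\log^7K$. Then
\[
\hole(G)\ge(1-\delta)\,\frac nd\log K.
\]
\end{theorem}

Taking $K=d$, we see that $\hole(G)\ge(1-o_d(1))\frac nd\log d$ for every $d$-regular graph with a fixed relative spectral gap and all codegrees at most $d/\log^7d$. Bounds in terms of $d/\lambda$ alone give only order $n/d$ for such graphs. This is the counterpart for holes of a theorem of Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS23} on independent sets, and it has the same leading constant.

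The proof of Theorem~\ref{th:local} has two parts. We first set aside a small random system of connecting paths. We then run a random greedy process that packs many short induced paths, each of which can be attached to this system at both ends. The plan of sparsifying at random and then following only upper bounds on degrees and codegrees comes from~\cite{CJMS23}. The idea of joining short paths by a depth-first search in an auxiliary digraph comes from~\cite{DGK22}. There the connections use fresh random edges; here they have to be built in advance inside a fixed graph.

Our next result removes the constant $c_1$.

\begin{theorem}\label{th:range}
Let $G$ be an $(n,d,\lambda)$-graph with $d\ge3$ and $\lambda<d$. Then $\hole(G)\ge\left(1-\frac\lambda d\right)\frac n{4d}$. Moreover, for every $\delta\in(0,1)$ there is $c=c(\delta)>0$ such that, if also $d\le(1-\delta)n$, then $\hole(G)\ge c\,\frac nd\log\frac d\lambda$.
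\end{theorem}

The first inequality already contains the bound of~\cite{DKMZ25}. It is a short application of a known separator lemma for graphs without long holes~\cite{G87,KLNS15,CPPT20}. The following constructions show that Theorem~\ref{th:range} has the right order for every value of the spectral ratio, and that Theorem~\ref{th:main}(a) is within a factor of $2+o(1)$ of the truth.

\begin{theorem}\label{th:constr}
There is a bounded function $C\colon(0,1)\to\mathbb R$, with $C(\epsilon)\to4$ as $\epsilon\to0$, such that the following holds. For every $\epsilon\in(0,1)$ there are $(n,d,\lambda)$-graphs $G$, with $d$ and $n/d$ arbitrarily large, such that $\lambda/d\le\epsilon$ and $\hole(G)\le C(\epsilon)\frac nd\log\frac1\epsilon$.
\end{theorem}

We do not determine the best constant in Theorem~\ref{th:main}(a), which lies in $[2,4]$. The same factor of two is an open problem for independent sets, both in Shearer's theorem~\cite{S83} and in~\cite{CJMS23}. We also do not know whether $d=o(n)$ suffices in Theorem~\ref{th:main}(a).

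\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains notation and standard lemmas. We prove Theorem~\ref{th:local} in Section~\ref{sec:local}, and Theorems~\ref{th:main} and~\ref{th:range} in Section~\ref{sec:spectral}. The constructions for Theorem~\ref{th:constr} are in Section~\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph. We write $N(x)$ for the neighbourhood of $x$, and set $N[x]=N(x)\cup\{x\}$, $N[A]=\bigcup_{x\in A}N[x]$ and $d(x,A)=|N(x)\cap A|$. We identify a walk with its vertex set when no confusion can arise. A \emph{$p$-random} set contains each vertex independently with probability $p$.

We use the Chernoff bound in the following form (see~\cite[Appendix A]{AS16}).

\begin{lemma}\label{l:chernoff}
Let $X$ be a sum of independent indicator variables. If $\EE X\ge m$, then $\PP(X\le m/2)\le e^{-m/8}$. If $\EE X\le m$ and $0<a\le1$, then $\PP(X\ge(1+a)m)\le e^{-a^2m/3}$.
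\end{lemma}

For dependent variables we use a standard moment bound (compare~\cite{SSS95}).

\begin{lemma}\label{l:moment}
Let $|S|\le s$, and let $U$ be a random set such that $\PP(S'\subseteq U)\le\rho^{|S'|}$ for all $S'\subseteq S$ with $|S'|\le k$. Then $\PP\big(|S\cap U|>e^\alpha(\rho s+k)\big)\le e^{-\alpha k}$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
We have $\EE|S\cap U|^k\le\sum_{x_1,\dots,x_k\in S}\rho^{|\{x_1,\dots,x_k\}|}\le(\rho s+k)^k$, since each $x_i$ is either new or one of at most $k$ earlier elements. Apply Markov's inequality.
\end{proof}

The next two facts follow by splitting $\one_U$ into a constant vector and a vector orthogonal to it (see~\cite{KS06}).

\begin{lemma}\label{l:spec}
Let $G$ be an $(n,d,\lambda)$-graph and let $U\subseteq V$. Then
\[
\sum_{v\in V}\Big(d(v,U)-\frac dn|U|\Big)^2\le\lambda^2|U|
\qquad\text{and}\qquad
e(U,V\setminus U)\ge(d-\lambda)\frac{|U|(n-|U|)}n.
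\]
\end{lemma}

The following depth-first search lemma is due to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}.

\begin{lemma}\label{l:dfs}
Suppose that a digraph on $m>4s$ vertices has an arc from $I$ to $J$ for all disjoint sets $I,J$ of size $s$. Then it has a directed cycle on at least $m-4s$ vertices.
\end{lemma}

\begin{proof}
Run a depth-first search until there are as many finished vertices as unvisited ones. No arc leads from a finished vertex to an unvisited one, so both sets have size less than $s$. The stack is therefore a directed path on more than $m-2s$ vertices. An arc from its last $s$ vertices to its first $s$ vertices closes the cycle.
\end{proof}

We end the section with the path argument of Gy\'arf\'as~\cite{G87}. Its use for graphs without long holes appears in~\cite{KLNS15,CPPT20}, and we include a proof for completeness.

\begin{lemma}\label{l:gyarfas}
Let $G$ be a connected graph on $n$ vertices that contains a cycle. Then $G$ has an induced path $Q$ on at most $\hole(G)$ vertices such that every component of $G-N[Q]$ has at most $n/2$ vertices.
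\end{lemma}

\begin{proof}
Call a component \emph{large} if it has more than $n/2$ vertices. Take any vertex $v_1$ and put $C_0=V$. Suppose that $v_1\dots v_i$ is an induced path, and that $v_i$ has a neighbour in the large component $C_{i-1}$ of $G-N[\{v_1,\dots,v_{i-1}\}]$. If $G-N[\{v_1,\dots,v_i\}]$ has a large component $C_i$, then $C_i\subsetneq C_{i-1}$, so some $v_{i+1}\in C_{i-1}\setminus C_i$ has a neighbour in $C_i$. This vertex lies in $N(v_i)$ and extends the induced path. The sets $C_i$ shrink, so we eventually reach an induced path $Q$ for which $G-N[Q]$ has no large component.

Let $Q=v_1\dots v_m$ be a shortest such path. We may assume that $m\ge3$. By minimality, $G-N[Q-v_m]$ has a large component $C$, which must contain a neighbour of $v_m$. Likewise $G-N[Q-v_1]$ has a large component $C'$ containing a neighbour of $v_1$. These components intersect, so $C\cup C'$ is connected, and it avoids $N[\{v_2,\dots,v_{m-1}\}]$. A shortest $v_1$--$v_m$ path with interior in $C\cup C'$ closes $Q$ into a hole.
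\end{proof}

\section{Holes in locally sparse expanders}\label{sec:local}

Throughout this section $G$ is as in Theorem~\ref{th:local}. We choose $\beta>0$ small in terms of $\delta$, then $\theta>0$ small in terms of $\beta$ and $\gamma$, and finally $K$ large. Asymptotic notation refers to $K\to\infty$, uniformly in $G$, and implied constants may depend on $\beta,\gamma,\theta$. Set
\[
T=\log K,\qquad \eta=T^{-7},\qquad r=\theta n/d,\qquad L=\lceil 12T/(\beta\theta)\rceil.
\]
Write $c(x,y)=|N(x)\cap N(y)|$, and say that $y$ is \emph{heavy for} $x$ if $c(x,y)>\eta d$. At most $d/K$ vertices are heavy for $x$, and $x$ is one of them, so $d\ge K$. Since $\sum_yc(x,y)=d^2$, we have $d^2\le\eta dn+d^2/K$, and hence $r\to\infty$. We also have
\begin{equation}\label{eq:c2}
\sum_yc(x,y)^2\le\eta d^3+d^3/K\le2\eta d^3.
\end{equation}

\begin{lemma}\label{l:walk}
\begin{enumerate}[(i)]
\item For all $u,y\in V$, two steps of the simple random walk from $u$ end in $N[y]$ with probability at most $2\eta$.
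\item Grow a walk with at most $s$ vertices from a single vertex, one step at a time and at either end. Suppose that, given the past, each new vertex is uniform in a set of at least $\theta d/2$ neighbours of the end being extended. Then, with probability at least $1-4s^2\eta/\theta$, the walk is an induced path in which no vertex is heavy for another.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first step goes to a vertex heavy for $y$ with probability at most $1/K$. If it does not, the second step goes to $N[y]$ with probability at most $\eta+1/d$.

(ii) Suppose that the current walk has the required property and is extended at its end $u$. The new vertex spoils the property only if it is heavy for an old vertex (which includes being equal to one), or adjacent to an old vertex other than $u$. At most $s(d/K+\eta d)\le2s\eta d$ neighbours of $u$ do so.
\end{proof}

Theorem~\ref{th:local} follows from two lemmas. The first one builds the connecting system.

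\begin{lemma}\label{l:reserve}
There are disjoint sets $W,M\subseteq V$ and a map $\tau\colon M\to V$, with $\tau(y)\in N(y)$ for all $y\in M$, such that the following hold.
\begin{enumerate}[(R1)]
\item $|W|\ge(1-\beta)n$, and every vertex of $W$ has at least $\theta d/2$ neighbours in $M$.
\item Let $Q_1,\dots,Q_m$, where $m>5\beta^2r$, be vertex-disjoint induced paths with no edges between them. Suppose that their ends lie in $M$, their interiors lie in $W$, and $\tau$ takes $2m$ distinct values on their ends. Then some hole of $G$ contains at least $m-5\beta^2r$ of these paths.
\end{enumerate}
\end{lemma}

The second one supplies the paths.

\begin{lemma}\label{l:pack}
Let $W,M,\tau$ be as in Lemma~\ref{l:reserve}. There are $m\ge(1-10\beta)\frac{nT}{Ld}$ paths as in (R2), each with $L$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:local}]
By the choice of $L$, Lemma~\ref{l:pack} gives $m\ge\beta r/20$, so $5\beta^2r\le100\beta m$. By (R2),
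\[
\hole(G)\ge(1-100\beta)mL\ge(1-110\beta)\frac{nT}d\ge(1-\delta)\frac nd\log K.\qedhere
\]
\end{proof}

\subsection{The connecting system}

\begin{proof}[Proof of Lemma~\ref{l:reserve}]
Let $h=64\beta^{-4}$, and let $\ell\ge4$ be the least integer with $(1-\gamma/2)^{\ell-4}\le\beta^4\theta/80$. As $\ell$ grows only logarithmically in $1/\theta$, we may assume that
\begin{equation}\label{eq:theta}
\theta h^2\ell^2\le1/20.
\end{equation}
Consider a simple random walk whose number of steps is an independent $3+\mathrm{Bin}(\ell-4,1/2)$ variable. For a walk $Q$, let its \emph{weight} $\nu(Q)$ be the probability that this random walk, started at the first vertex of $Q$, equals $Q$. Weights are invariant under reversal and are at most $d^{-3}$. The total weight of all walks is $n$. Since $G$ is regular, the walks through any given vertex have total weight at most $\ell$.

Let $p=\theta/d$, so that $r=pn$, and let $R$ be a $p$-random set. We call its vertices \emph{terminals}. Independently, mark each walk $Q$ that is an induced path with probability $h\nu(Q)/p\le1$. A \emph{link} is a marked path whose two ends are terminals. Thus an induced path $Q$ is a link with probability $ph\nu(Q)$, and the expected number of links through a given vertex is at most $ph\ell$. Let $Z$ consist of the terminals and the vertices of all links. For every $x\in V$,
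\begin{equation}\label{eq:Z}
\PP(N[x]\cap Z\ne\varnothing)\le(d+1)(p+ph\ell)\le4\theta h\ell.
\end{equation}
Let $M$ be the set of vertices $y\notin Z$ that have exactly one neighbour in $Z$, this neighbour being a terminal, and call the neighbour $\tau(y)$. Let $W$ be the set of vertices outside $N[Z]$ with at least $\theta d/2$ neighbours in $M$. We verify three properties.

\medskip\noindent\emph{Large sets of terminals are joined by many links.}
Let $P$ be the transition matrix of the simple random walk. We have $\EE\|P\one_R\|^2\le n(\theta+\theta^2)/d^2\le2r^2/(\theta n)$. By Lemma~\ref{l:walk}(ii), the walks that are not induced paths have total weight $o(n)$. By Lemma~\ref{l:walk}(i), applied to the two steps before the last, the closed walks have total weight at most $2\eta n/d$. So the walks that are not induced paths and have both ends in $R$ have expected total weight at most $o(p^2n)+2\eta pn/d=o(r^2/n)$. Hence, with probability at least $9/10-o(1)$, these walks have total weight at most $\beta^4r^2/(4n)$, and also $|R|\le2r$ and $\|P\one_R\|^2\le20r^2/(\theta n)$. Fix such an $R$.

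Let $X,Y\subseteq R$ have size at least $\beta^2r$. The matrix $B=P\big(\frac{I+P}2\big)^{\ell-4}$ fixes the constant vectors and has norm at most $(1-\gamma/2)^{\ell-4}$ on their orthogonal complement. The total weight of the walks from $X$ to $Y$ is therefore
\[
\langle P\one_X,BP\one_Y\rangle\ge\frac{|X||Y|}n-(1-\gamma/2)^{\ell-4}\|P\one_R\|^2\ge\frac{3\beta^4r^2}{4n}.
\]
Induced paths contribute at least $\beta^4r^2/(2n)$ to this, so the expected number of links from $X$ to $Y$ is at least $h\beta^4r/2=32r$. By Lemma~\ref{l:chernoff}, there are more than $16r$ such links with probability at least $1-e^{-4r}$. There are at most $16^r$ pairs $(X,Y)$, so with probability $1-o(1)$ this holds for all of them.

\medskip\noindent\emph{Few links interfere with each other.}
Call a link \emph{dirty} if it meets, or is adjacent to, a link with which it has no common end. Call it \emph{clean} otherwise. Two paths with no common end are links independently of each other. By~\eqref{eq:theta}, the expected number of dirty links is at most $hr\cdot\ell(d+1)\cdot ph\ell\le r/10$. So with probability at least $9/10$ there are at most $r$ of them.

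\medskip\noindent\emph{The set $W$ is large.}
Fix $w\in V$. Let $X_w=\sum_{v\in R}c(w,v)$ be the number of walks $wyv$ with $v\in R$. Let $Y_w$ count those among them for which $N[y]\cap Z\ne\{v\}$. Then $d(w,M)\ge X_w-Y_w$. We have $\EE X_w=\theta d$, and $\operatorname{Var}X_w\le2\eta\theta d^2$ by~\eqref{eq:c2}. So $X_w\ge3\theta d/4$ with probability $1-o(1)$.

To bound $\EE Y_w$, fix $y\in N(w)$ and $v\in N(y)$, and condition on $v\in R$. As in~\eqref{eq:Z}, the probability that $N[y]$ contains another terminal, or meets a link of which $v$ is not an end, is at most $4\theta h\ell$. The expected number of links that have $v$ as an end and meet $N[y]\setminus\{v\}$ is at most $2h$ times the probability that our random walk from $v$ visits $N[y]$ at a positive time. Averaging over $v\in N(y)$ turns this into a walk from $y$ that visits $N[y]$ at time two or later. By Lemma~\ref{l:walk}(i), the average of this probability is at most $2\ell\eta=o(1)$. Thus $\EE Y_w\le5\theta h\ell\cdot\theta d$, and $\PP(Y_w>\theta d/4)\le20\theta h\ell$. Together with~\eqref{eq:Z} and~\eqref{eq:theta}, this gives $\PP(w\notin W)\le25\theta h\ell\le\beta/10$. So (R1) holds with probability at least $9/10$.

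\medskip
Fix an outcome with all three properties. It remains to check (R2). Let $x_i,y_i$ be the ends of $Q_i$. Define a digraph on $\{1,\dots,m\}$ with an arc from $i$ to $j\ne i$ whenever there is a clean link from $\tau(y_i)$ to $\tau(x_j)$. By the first two properties, Lemma~\ref{l:dfs} applies with $s=\lceil\beta^2r\rceil$. It gives a directed cycle on at least $m-5\beta^2r$ vertices. Replace each vertex $i$ of this cycle by $Q_i$, and each arc by a corresponding clean link. No two of these links have a common end, so they are pairwise disjoint and non-adjacent. Each $Q_i$ avoids $Z$, and its only edges to $Z$ are $x_i\tau(x_i)$ and $y_i\tau(y_i)$. The result is therefore an induced cycle.
\end{proof}

\subsection{Packing short paths}

We now prove Lemma~\ref{l:pack}. We begin by choosing a distribution on paths.

The graph $G[W]$ has at least $nd/2-\beta nd$ edges. Repeatedly delete from it vertices of degree less than $d/4$, and let $F$ be the graph that remains. If $j$ vertices were deleted, then $nd/2-\beta nd-jd/4\le e(F)\le(n-j)d/2$. Hence $jd/4\le\beta nd$ and $2e(F)\ge(1-4\beta)nd$.

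Let $w_2,\dots,w_{L-1}$ be a stationary simple random walk on $F$. Given this walk, choose $w_1\in N(w_2)\cap M$ and $w_L\in N(w_{L-1})\cap M$ uniformly and independently. Let $\mu$ be the law of $Q=(w_1,\dots,w_L)$. Let $\cP$ be the set of outcomes $Q$ such that $Q$ is an induced path, no vertex of $Q$ is heavy for another, and $\tau(w_1)\ne\tau(w_L)$.

Expose the vertices in the order $w_2,w_1,w_3,\dots,w_L$. By Lemma~\ref{l:walk}(ii), the first two conditions fail with probability $O(L^2\eta)=o(1)$. The vertex $w_{L-1}$ is heavy for $\tau(w_1)$ with probability at most $4/K$. If it is not, then $w_L\in N(\tau(w_1))$ with probability at most $2\eta/\theta$. Thus $\mu(\cP)=1-o(1)$.

For $U\subseteq V$, let $\mu_U$ be the restriction of $\mu$ to the paths of $\cP$ contained in $U$, without renormalising. Write $|\mu_U|$ for its total mass. The \emph{tests} of a vertex $x\in U$ are the following pairs $(S,b)$:
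\begin{enumerate}[(T1)]
\item $(N[x],\,d+1)$;
\item if $x\in V(F)$, the pairs $(N_F(x),\,|N_F(x)|)$ and $(N(x)\cap M,\,d(x,M))$;
\item if $x\in M$, the pair $(N(\tau(x)),\,d)$;
\item for every $y\in U\setminus\{x\}$, the pair $(N[x]\cap N[y],\,2\eta d)$.
\end{enumerate}
In all cases $b\ge\eta d$. We say that $x$ \emph{passes at level $\rho$} in $U$ if $|S\cap U|\le\rho b$ for each of its tests. The set $U$ is \emph{$\rho$-balanced} if all its vertices pass at level $\rho$. Tests only become easier when $U$ shrinks. So the vertices of any set $U$ that pass at level $\rho$ form a $\rho$-balanced set. Put
\[
\Lambda=\frac L{1-5\beta},\qquad \Phi(\rho)=\frac{\Lambda(d+1)\rho^L}n,\qquad \eta'=\frac{5L\eta}\theta=O(T^{-6}).
\]

\begin{claim}\label{c:load}
Let $U$ be $\rho$-balanced, where $\rho\ge K^\beta/d$. For all distinct $x,y\in U$ and all $v\in V$,
\begin{enumerate}[(a)]
\item $\mu_U(x\in N[Q])\le\Phi(\rho)$;
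\item $\mu_U(x,y\in N[Q])\le\eta'\Phi(\rho)$;
\item $\mu_U\big(v\in\{\tau(w_1),\tau(w_L)\}\big)\le\frac6{\theta L}\Phi(\rho)$.
\end{enumerate}
\end{claim}

\begin{proof}
Set $a_1=a_L=3/\theta$, and $a_i=1/(1-4\beta)$ for $1<i<L$. Then $\sum_ia_i\le\Lambda$. Fix $i$ and read $Q$ outwards from $w_i$. For $j\ne i$, let $j'\in\{j-1,j+1\}$ be the index next to $j$ in the direction of $i$. We claim that
\begin{equation}\label{eq:product}
\mu(Q)\le\frac{a_i}n\prod_{j\ne i}\frac1{b_j},
\end{equation}
where $(S_j,b_j)$ is a test of $w_{j'}$ determined by $i$, $j$ and $w_{j'}$, with $w_j\in S_j$ and $b_j\ge\theta d/2$. For $1<i<L$ this holds with tests of type (T2), because the walk on $F$ is reversible and its stationary probabilities are at most $d/(2e(F))\le a_i/n$. For $i=1$, take the bound for $i=2$ and use
\[
\frac{a_2}{n\,d(w_2,M)}\le\frac{a_1}{n(d+1)},
\]
so that $w_2$ is accounted for by the test (T1) of $w_1$. The case $i=L$ is symmetric.

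Now sum~\eqref{eq:product} over paths in $U$, starting with the vertices furthest from $w_i$. Each index $j\ne i$ contributes a factor of at most $\rho$. So for every $z\in U$,
\begin{equation}\label{eq:vertex}
\mu_U(w_i=z)\le a_i\rho^{L-1}/n.
\end{equation}
Summing over $i$ and over the at most $\rho(d+1)$ vertices $z\in N[x]\cap U$ gives (a). By (T3), at most $\rho d$ vertices $z\in U\cap M$ have $\tau(z)=v$. Summing~\eqref{eq:vertex} over these and over $i\in\{1,L\}$ gives (c).

For (b), the paths meeting $N[x]\cap N[y]$ have mass at most $2\eta\Phi(\rho)$, by~\eqref{eq:vertex} and (T4). The paths through $y$ have mass at most $\Phi(\rho)/(\rho d)\le\eta\Phi(\rho)$. Every other path counted in (b) avoids $y$ and has $w_i\in N[x]$ and $w_j\in N(y)$ for some $i\ne j$. Fix $i,j$ and repeat the summation used for (a). Since $w_{j'}\ne y$, a test (T4) of $w_{j'}$ leaves at most $2\eta\rho d$ choices for $w_j$. So the index $j$ now contributes at most $4\eta\rho/\theta$ in place of $\rho$. Summing over $i$ and $j$, these paths have mass at most $(4L\eta/\theta)\Phi(\rho)$. The three bounds add up to at most $\eta'\Phi(\rho)$.
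\end{proof}

Next we pass to a sparse random subset, which removes the heavy pairs. Set
\[
\sigma=K^{1-\beta}/d,\qquad \alpha=T^{-5/4},\qquad k=\lceil T^{7/2}\rceil.
\]
Since $L=O(T)$, we have
\begin{equation}\label{eq:par}
\alpha L=o(1),\qquad k\eta'T=o(\alpha),\qquad \alpha k\ge T^{9/4},\qquad LT=O(T^2).
\end{equation}

\begin{claim}\label{c:sparse}
There is an $e^\alpha\sigma$-balanced set $U_0$ with $|\mu_{U_0}|\ge(1-o(1))\sigma^L$.
\end{claim}

\begin{proof}
Let $U^*$ be a $\sigma$-random set, and let $U_0$ consist of the vertices that pass at level $e^\alpha\sigma$ in $U^*$. Fix $Q\in\cP$ and $x\in Q$, and condition on $Q\subseteq U^*$. It suffices to show that $x\notin U_0$ with probability $o(1/L)$, since then $\EE|\mu_{U_0}|\ge(1-o(1))\sigma^L\mu(\cP)$.

No other vertex of $Q$ is heavy for $x$. So $U^*\setminus\{x\}$ contains a vertex heavy for $x$ with probability at most $\sigma d/K=K^{-\beta}$. Consider any possible test $(S,b)$ of $x$, other than a test (T4) with $y$ heavy for $x$. It has $|S|\le b$ and $\sigma b\ge\eta K^{1-\beta}$. By Lemma~\ref{l:chernoff}, $|S\cap U^*|>e^\alpha\sigma b$ with probability at most $e^{-\sqrt K}$. This remains true if we condition on two further vertices lying in $U^*$.

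There are at most $L+3$ tests of types (T1)--(T3), or of type (T4) with $y\in Q$. If a test (T4) with $y\notin Q$ fails, then there is a path $xzy$ with $z,y\in U^*\setminus Q$. There are at most $d^2$ candidates for this path, and each lies in $U^*$ with probability $\sigma^2$. Altogether, $x$ fails with probability at most $K^{-\beta}+(L+3+K^2)e^{-\sqrt K}=o(1/L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pack}]
Fix $U_0$ as in Claim~\ref{c:sparse}. Let $t_1=\lfloor(1-2\beta)Tn\rfloor$, and for $0\le t\le t_1$ put
\[
\rho_t=\sigma e^{-t/n}\ge K^\beta/d,\qquad \Phi_t=\Phi(e^{4\alpha}\rho_t).
\]
We construct random sets $U_0\supseteq U_1\supseteq\dots\supseteq U_{t_1}$ such that $U_t$ is $e^{4\alpha}\rho_t$-balanced. Given $U_t$, we make at most one of the following mutually exclusive \emph{moves}.
\begin{enumerate}
\item For each $Q\in\cP$ contained in $U_t$: with probability $\mu(Q)/(n\Phi_t)$, \emph{pick} $Q$ and delete $N[Q]$.
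\item For each $x\in U_t$: with probability $\frac1n\big(1-\mu_{U_t}(x\in N[Q])/\Phi_t\big)$, delete $x$ alone.
\end{enumerate}
The second type of move is the usual equalising coin flip of nibble arguments (see~\cite{MR02}). The probabilities are non-negative by Claim~\ref{c:load}(a). For each $x\in U_t$, the moves that delete $x$ have total probability exactly $1/n$. Every move deletes some vertex, so all the probabilities add up to at most one.

Let $U'_{t+1}$ be the set left after the move, and put $U'_0=U_0$. We obtain $U_{t+1}$ by \emph{pruning} from $U'_{t+1}$ all vertices that do not pass in it at level $e^{4\alpha}\rho_{t+1}$. The picked paths are vertex-disjoint, with no edges between them.

\medskip\noindent\emph{Pruning is very unlikely.}
Let $S'\subseteq U_t$ have size $s\le k$. By Claim~\ref{c:load}(b) and the Bonferroni inequality, the next move deletes a vertex of $S'$ with probability at least
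\[
\frac sn-\binom s2\frac{\eta'}n\ge\frac sn(1-k\eta').
\]
Together with~\eqref{eq:par}, this shows that for every $S'\subseteq U_0$ with $|S'|\le k$ and every $t\le t_1$,
\[
\PP(S'\subseteq U'_t)\le\big(e^{\alpha/2-t/n}\big)^{|S'|}.
\]
Let $(S,b)$ be a test of a vertex $x$ in $U_0$. We have $|S\cap U_0|\le e^\alpha\sigma b$, and $k=o(\alpha\rho_tb)$ because $\rho_tb\ge\eta K^\beta$. Lemma~\ref{l:moment}, applied to $S\cap U_0$, gives
\[
\PP\big(|S\cap U'_t|>e^{3\alpha}\rho_tb\big)\le e^{-\alpha k}.
\]
We use this at the $O(T/\alpha)$ times $t$ that are multiples of $\lfloor\alpha n\rfloor$. Between two such times the sets only shrink, and $\rho_t$ changes by a factor of at most $e^\alpha$. So the test ever fails at level $e^{4\alpha}\rho_t$ with probability $O(T/\alpha)e^{-\alpha k}$. Only tests with $S\cap U_0\ne\varnothing$ can fail. By (T1), the vertex $x$ has at most $3+(e^\alpha\sigma(d+1))^2\le K^2$ of these. Hence
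\begin{equation}\label{eq:prune}
\PP(x\text{ is ever pruned})\le\exp(-T^{9/4}/2).
\end{equation}

\medskip\noindent\emph{Many paths are picked.}
Let $Q\in\cP$ be contained in $U_0$. Whatever the past, the next move deletes a remaining vertex of $Q$ with probability at most $L/n$. By~\eqref{eq:prune},
\[
\PP(Q\subseteq U_t)\ge(1-L/n)^t-L\exp(-T^{9/4}/2)=(1-o(1))e^{-Lt/n},
\]
where we used $Lt/n=O(T^2)$ and $n\ge K$. Thus $\EE|\mu_{U_t}|\ge(1-o(1))\rho_t^L$. For each $t<t_1$, the probability that the move from $U_t$ picks a path is
\[
\frac{\EE|\mu_{U_t}|}{n\Phi_t}\ge\frac{1-o(1)}{\Lambda(d+1)e^{4\alpha L}}=\frac{1-o(1)}{\Lambda d}.
\]
So the expected number of picked paths is at least $(1-8\beta)\frac{nT}{Ld}$.

\medskip\noindent\emph{Few paths share a terminal.}
Say that $Q$ \emph{uses} the two distinct vertices $\tau(w_1)$ and $\tau(w_L)$. By Claim~\ref{c:load}(c), whatever the past, the next move picks a path using a given vertex with probability at most $6/(\theta Ln)$. So once a path has been picked, the conditional expected number of later paths that use one of its two terminals is at most $12T/(\theta L)\le\beta$. Discard every path that uses a terminal used by an earlier path. The expected number of remaining paths is at least $(1-\beta)(1-8\beta)\frac{nT}{Ld}\ge(1-10\beta)\frac{nT}{Ld}$. An outcome attaining this bound gives the required family.
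\end{proof}

\section{Holes in $(n,d,\lambda)$-graphs}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\epsilon=\lambda/d$. Asymptotic notation now refers to $\epsilon\to0$. Note that $n>d\ge1/\epsilon$, since $\lambda\ge1$.

(a) Let $K=\epsilon^{-2+\delta/2}$ and $\eta=\log^{-7}K$. The density assumption gives $d/n\le\eta/2$. Apply Lemma~\ref{l:spec} with $U=N(x)$. Each vertex $y$ with $|N(x)\cap N(y)|>\eta d$ contributes at least $(\eta d/2)^2$ to the sum. So the number of such vertices is at most
\[
\frac{\lambda^2d}{(\eta d/2)^2}=\frac{4\epsilon^2d}{\eta^2}\le\frac dK.
\]
Theorem~\ref{th:local}, with $\gamma=1/2$ and with $\delta/4$ in place of $\delta$, now gives
\[
\hole(G)\ge(1-\delta/4)(2-\delta/2)\frac nd\log\frac1\epsilon\ge(2-\delta)\frac nd\log\frac1\epsilon.
\]

(b) Let $p=d/n$. Since $\log\frac1{1-p}\ge p$, part (a) lets us assume that $p>\log^{-8}(1/\epsilon)$. In this range we grow the cycle one vertex at a time, as in the dense case of~\cite{DLKM26}, and keep track of the constant.

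Let $\alpha=1/\log(1/\epsilon)$, $q=1-(1+\alpha)p$ and $s_i=q^i\delta d/4$. Call a vertex $v$ \emph{typical} for a set $U$ if $\big|d(v,U)-p|U|\big|\le\alpha p|U|$. By Lemma~\ref{l:spec}, at most $\epsilon^2n^2/(\alpha^2|U|)$ vertices are not typical for $U$.

Fix a vertex $v_0$, split $N(v_0)$ as evenly as possible into sets $X_0$ and $Y_0$, and put $U_0=V\setminus N[v_0]$. Given disjoint sets $U_i,X_i,Y_i$, choose $v_{i+1}\in Y_i$ typical for both $U_i$ and $X_i$, and set
\[
Y_{i+1}=U_i\cap N(v_{i+1}),\qquad U_{i+1}=U_i\setminus N(v_{i+1}),\qquad X_{i+1}=X_i\setminus N(v_{i+1}).
\]
By induction, $v_0\dots v_{i+1}$ is an induced path, $|U_i|\ge q^i\delta n/2\ge s_i$, and $|X_i|,|Y_i|\ge s_i$. A suitable $v_{i+1}$ exists whenever $2\epsilon^2n^2/(\alpha^2s_i)<s_i$. As $\alpha p=\epsilon^{o(1)}$, this holds whenever $q^i\ge\epsilon^{1-\delta/2}$.

Let $i\ge1$ be the largest index with $q^i\ge\epsilon^{1-\delta/2}$. The vertex $v_{i+1}$ is typical for $X_i$, so it has a neighbour $x\in X_i$. Then $v_0\dots v_{i+1}x$ is a hole of length more than $(1-\delta/2)\log(1/\epsilon)/\log(1/q)$. Since $p\le1-\delta$, we have $\log(1/q)=(1+o(1))\log\frac1{1-p}$, and (b) follows.
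\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
Let $\gamma=1-\lambda/d>0$. The graph $G$ is connected, so we may take $Q$ from Lemma~\ref{l:gyarfas}. Put $S=N[Q]$. By Lemma~\ref{l:spec}, each component $C$ of $G-S$ sends at least $\gamma d|C|/2$ edges to $S$. So $d|S|\ge\gamma d(n-|S|)/2$, which gives $|S|\ge\gamma n/3$. Therefore
\[
\hole(G)\ge|Q|\ge\frac{\gamma n}{3(d+1)}\ge\frac{\gamma n}{4d}.
\]
Now let $d\le(1-\delta)n$, and take $\epsilon_0$ from Theorem~\ref{th:main}. If $\lambda/d\le\epsilon_0$, the second assertion follows from Theorem~\ref{th:main}(b) and $\log\frac n{n-d}\le\frac d{\delta n}$. Otherwise it follows from the first assertion and $\log\frac d\lambda\le\frac{d-\lambda}\lambda\le\gamma/\epsilon_0$.
\end{proof}

\section{Constructions}\label{sec:constr}

For a graph $H$, let $H[K_a]$ be obtained by replacing each vertex by a clique of size $a$ and each edge by a complete bipartite graph. Its eigenvalues are $a\lambda_i(H)+a-1$ and, if $a\ge2$, also $-1$. This blow-up was used for the upper bound in~\cite{DKMZ25}. We also need Friedman's theorem~\cite{F08}: for fixed $D\ge3$ and $\zeta>0$, with probability tending to one, all non-trivial eigenvalues of a random $D$-regular graph have absolute value at most $2\sqrt{D-1}+\zeta$.

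\begin{proof}[Proof of Theorem~\ref{th:constr}]
\emph{Small $\epsilon$.} Let $D=\lceil9/\epsilon^2\rceil$, and let $H$ be a random $D$-regular graph on $N$ vertices, with $N$ large and even. We first bound $\hole(H)$ in the configuration model.

There are at most $(ND(D-1))^s$ ways to specify the pairs of points that form a cycle of length $s$. These pairs are all present with probability at most $((D-2)N)^{-s}$. Given this, the cycle is induced only if no two of the other $x=s(D-2)$ points at its vertices are paired. That has probability at most $\exp(-x(x-1)/(2DN))$. So the expected number of holes of length $s$ is at most
\[
\left(\frac{D(D-1)}{D-2}\exp\Big(-\frac{(D-2)(x-1)}{2DN}\Big)\right)^s.
\]
For fixed $\zeta>0$ and large $D$, this is at most $2^{-s}$ for all $s\ge(2+\zeta)\frac ND\log D$. The configuration is simple with probability bounded away from zero as $N\to\infty$. We may therefore fix $H$ with $\hole(H)\le(2+o_D(1))\frac ND\log D$ and with all non-trivial eigenvalues at most $2\sqrt D$ in absolute value.

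Let $G=H[K_a]$, with $a$ arbitrary. Then $n=aN$, $d=a(D+1)-1$ and $\lambda/d\le3/\sqrt D\le\epsilon$. Two vertices in the same clique have the same closed neighbourhood, so they cannot both lie on a hole of length at least four. Hence, as $\epsilon\to0$,
\[
\hole(G)\le\max\{3,\hole(H)\}\le(4+o(1))\frac nd\log\frac1\epsilon.
\]
The graphs obtained for one fixed small $\epsilon$ also serve for all larger $\epsilon\le1-1/900$.

\medskip\noindent\emph{$\epsilon$ close to one.} Suppose that $\epsilon>1-1/900$, and let $t=\lfloor1/(900(1-\epsilon))\rfloor\ge1$. Let $j\ge1$ be arbitrary and put $a=(5t-1)j$. Take a cubic graph $H$ on $N$ vertices with $\lambda_2(H)\le2.9$, and call the $N$ cliques of $H[K_a]$ \emph{hubs}. Attach to each hub $t$ new \emph{outer} cliques of size $5a$, as follows. Split each outer clique into five equal parts, and join each part to the hub by a $j$-regular bipartite graph. The resulting graph $G$ is regular of degree $d=5a+j-1\le6a$, and it has $n=(5t+1)aN$ vertices.

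A hole of length at least four has at most two vertices in each hub. Between consecutive hub vertices it stays inside one outer clique, where it has at most two vertices. Hence
\[
\hole(G)\le6N\le\frac{8n}{td}=O\Big(\frac nd\log\frac1\epsilon\Big).
\]

It remains to bound $\lambda$. Let $f$ be a vector orthogonal to the constants, let $\bar f$ be its average over the hub vertices, and put $\mathcal E=\sum_{xy\in E(G)}(f(x)-f(y))^2$. The spectral gap of $H[K_a]$ is at least $a/10$, so
\[
\Sigma:=\sum_{y\text{ in a hub}}(f(y)-\bar f)^2\le10\,\mathcal E/a.
\]
For an outer vertex $x$, average the inequality $(f(x)-\bar f)^2\le2(f(x)-f(y))^2+2(f(y)-\bar f)^2$ over its $j$ hub neighbours $y$. Each hub vertex has $5tj$ outer neighbours, and $a\ge4tj$. So
\[
\|f\|^2\le\sum_x(f(x)-\bar f)^2\le\frac{2\mathcal E}j+(10t+1)\Sigma\le\frac{30\,\mathcal E}j.
\]
Thus $\lambda_2\le d-j/30$. Also, $G$ is the union of vertex-disjoint cliques and a graph of maximum degree $4a+j$. Hence $\lambda_n\ge-(4a+j+1)\ge-(d-j/30)$. Since $d\le30tj$, we conclude that $\lambda/d\le1-1/(900t)\le\epsilon$.
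\end{proof}

\begin{remark}\label{rem:symp}
Theorem~\ref{th:main}(a) is false without some density assumption. Join two non-zero vectors of $\mathbb F_2^{2m}$ if a fixed non-degenerate alternating form equals $1$ on them. This symplectic graph has $n=4^m-1$, $d=2^{2m-1}$ and $\lambda=2^{m-1}$. Over $\mathbb F_2$, its adjacency matrix has rank $2m$, while that of a cycle of length $s$ has rank at least $s-2$. Therefore
\[
\hole(G)\le2m+2=\Big(\frac1{\log2}+o(1)\Big)\frac nd\log\frac d\lambda,
\]
and $1/\log2<2$. The same graph shows that Theorem~\ref{th:main}(b) is within a factor of $2+o(1)$ of optimal when $d\sim n/2$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AS16} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BKS12} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B} 102, 2012.

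\bibitem{CJMS23} M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe. A new lower bound for sphere packing. arXiv:2312.10026, 2023.

\bibitem{CPPT20} M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, and S.~Thomass\'e. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set Problem in $H$-free graphs. In \emph{Proc. SODA}, 2020.

\bibitem{DKMZ25} S.~Diskin, M.~Krivelevich, I.~Markbreit, and M.~Zhukovskii. A large hole in pseudo-random graphs. arXiv:2505.23384, 2025.

\bibitem{DLKM26} S.~Diskin, L.~Lichev, M.~Krivelevich, and I.~Markbreit. Long induced cycles in pseudorandom graphs. arXiv:2609.06176, 2026.

\bibitem{DGK22} N.~Dragani\'c, S.~Glock, and M.~Krivelevich. The largest hole in sparse random graphs. \emph{Random Structures Algorithms} 61, 2022.

\bibitem{DK25} N.~Dragani\'c and P.~Keevash. Long induced paths in expanders. arXiv:2402.02256, 2024.

\bibitem{F08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

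\bibitem{FJ87} A.~Frieze and B.~Jackson. Large holes in sparse random graphs. \emph{Combinatorica} 7, 1987.

\bibitem{G87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19, 1987.

\bibitem{KLNS15} A.~Kosowski, B.~Li, N.~Nisse, and K.~Suchan. $k$-chordal graphs: from cops and robber to compact routing via treewidth. \emph{Algorithmica} 72, 2015.

\bibitem{KS06} M.~Krivelevich and B.~Sudakov. Pseudo-random graphs. In \emph{More Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. 15. Springer, 2006.

\bibitem{L93} T.~\L uczak. The size of the largest hole in a random graph. \emph{Discrete Math.} 112, 1993.

\bibitem{MR02} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{SSS95} J.~P.~Schmidt, A.~Siegel, and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J. Discrete Math.} 8, 1995.

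\bibitem{S83} J.~B.~Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.} 46, 1983.

\bibitem{S92} W.~C.~S.~Suen. On large induced trees and long induced paths in sparse random graphs. \emph{J. Combin. Theory Ser. B} 56, 1992.
\end{thebibliography}

\end{document}
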